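# A short proof of the smooth transition from Wishart to GOE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rácz and Richey computed the limiting total variation distance between an $n\times n$ Wishart matrix with $d$ degrees of freedom and the matching GOE matrix when $d/n^3\to c$. We give a short, self-contained proof that uses no probabilistic limit theorem, no eigenvalue estimate and no matrix density. In tridiagonal coordinates, the Wishart matrix is within $n/\sqrt d$ in total variation of the GOE matrix with a deterministic shift of its diagonal. The error function in their formula is then just the distance between two Gaussian vectors with different means. The proof also gives an explicit error bound for all $n$ and $d$.

## 1. Introduction

Let $X$ be an $n\times d$ matrix and $G$ an $n\times n$ matrix, both with i.i.d. standard normal entries. Put
$$W=W(n,d)=XX^T,\qquad M=M(n,d)=dI_n+\sqrt d\;\frac{G+G^T}{\sqrt2}.$$
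Thus $W$ is a Wishart matrix, and $M$ is a GOE matrix with the same mean and scale. Both laws are invariant under conjugation by orthogonal matrices. We write $\mathrm{TV}$ for total variation distance and $\operatorname{Erf}(t)=\frac2{\sqrt\pi}\int_0^te^{-u^2}du$.

**Theorem.** *For all integers $n,d\ge1$,*
$$\left|\,\mathrm{TV}(W,M)-\operatorname{Erf}\left(\sqrt{\frac{n(n-1)(n-2)}{48\,d}}\right)\right|\le\frac n{\sqrt d}.\tag{1}$$
*In particular, if $n\to\infty$ and $d/n^3\to c\in(0,\infty)$, then*
$$\mathrm{TV}(W,M)\to\operatorname{Erf}\left(\frac1{4\sqrt3\sqrt c}\right).\tag{2}$$

### Previous results

Bubeck, Ding, Eldan and Rácz [1], and independently Jiang and Li [4], proved that $\mathrm{TV}(W,M)\to0$ when $d/n^3\to\infty$. It is also shown in [1] that $\mathrm{TV}(W,M)\to1$ when $d/n^3\to0$.

The limit (2) is the main theorem of Rácz and Richey [7]. Their proof starts from the Wishart density and finds the asymptotics of its normalizing constant. It truncates using a bound on the extreme eigenvalues of the GOE, and expands the log-likelihood ratio to fourth order. It then applies Wigner's theorem to the second and fourth spectral moments, and a joint central limit theorem, with its covariance matrix, to the first and third.

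Two recent papers also expand the likelihood ratio. Meyer [6] proves the non-asymptotic upper bound $\mathrm{TV}(W,M)\le C\sqrt{n^3/d}$ with an unspecified constant $C$. Mao and Wee [5] prove the analogue of (2) for points on the sphere, using a central limit theorem for the signed triangle statistic, and extend it to random geometric graphs. I know of no earlier proof of (2) that avoids such an expansion and central limit theorem.

### What is new

The contributions are the proof below and the error bound (1). The proof replaces the expansion and all the asymptotic random matrix theory by one computation with independent $\chi^2$ variables (Lemma 2). Beyond basic probability, it uses only Pinsker's inequality and textbook properties of the gamma function.

The tridiagonal models of Lemma 1 are classical. They are due to Trotter [9] and Silverstein [8]; see also Dumitriu and Edelman [3]. We include their short proof. Relative entropy and Pinsker's inequality were used in [2] and [6] to bound the distance from Wishart to GOE from above. Here we apply them to a *shifted* GOE model. That model stays close to the Wishart model throughout the critical window, so we obtain matching upper and lower bounds at once.

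## 2. Proof of the theorem

If $d\le n^2$, then (1) is trivial. We assume $d>n^2$ throughout this section.

### Step 1. Tridiagonal coordinates

For a vector $v$, let $R_v$ be the reflection exchanging $v$ and $|v|e_1$, or the identity if these are equal. For a symmetric $n\times n$ matrix $A$, define
$$\tau(A)=(a_1,b_1,a_2,\dots,b_{n-1},a_n)$$
recursively. Set $\tau(A)=A$ if $n=1$, and otherwise
$$\tau\begin{pmatrix}a&v^T\\ v&B\end{pmatrix}=\big(a,\ |v|^2,\ \tau(R_vBR_v^T)\big).$$

**Lemma 1.**

1. *$\tau(A)$ determines $A$ up to orthogonal conjugation.*
2. *$\tau(M)$ has independent coordinates $a_i\sim N(d,2d)$ and $b_i\sim d\,\chi^2_{n-i}$.*
3. *$\tau(W)$ has the law of*
$$a_i=x_i+y_{i-1},\qquad b_i=x_iy_i,\tag{3}$$
*where $y_0=0$ and the variables $x_i\sim\chi^2_{d-i+1}$ $(1\le i\le n)$ and $y_i\sim\chi^2_{n-i}$ $(1\le i<n)$ are independent.*

*Proof.* Each part is an induction on $n$, and the case $n=1$ is clear.

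(1) We show that $A$ is conjugate, by an orthogonal matrix fixing $e_1$, to the tridiagonal matrix with diagonal entries $a_i$ and off-diagonal entries $\sqrt{b_i}$. Conjugate first by $\operatorname{diag}(1,R_v)$. Then conjugate by $\operatorname{diag}(1,U)$, where $U$ is the matrix that the induction hypothesis gives for $R_vBR_v^T$. Since $Ue_1=e_1$, the second conjugation preserves the first row and column.

(2) The blocks $a\sim N(d,2d)$, $v\sim N(0,dI_{n-1})$ and $B\sim M(n-1,d)$ of $M$ are independent. By orthogonal invariance, $R_vBR_v^T$ is again a copy of $M(n-1,d)$ independent of $(a,v)$.

(3) Let $u^T$ be the first row of $X$, and let $x_1=|u|^2\sim\chi^2_d$. By rotation invariance of the other rows,
$$XR_u^T=\begin{pmatrix}\sqrt{x_1}&0\\ g&Y\end{pmatrix},\qquad\text{so}\qquad W=\begin{pmatrix}x_1&\sqrt{x_1}\,g^T\\ \sqrt{x_1}\,g&gg^T+YY^T\end{pmatrix},$$
where the entries of the vector $g$ and of the $(n-1)\times(d-1)$ matrix $Y$ are i.i.d. standard normal and independent of $x_1$. Put $v=\sqrt{x_1}\,g$ and $y_1=|g|^2\sim\chi^2_{n-1}$. Then $|v|^2=x_1y_1$ and
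$$R_v(gg^T+YY^T)R_v^T=y_1e_1e_1^T+W',$$
where $W'=R_vYY^TR_v^T$ is a copy of $W(n-1,d-1)$ independent of $(x_1,y_1)$. By the definition of $\tau$, adding $y_1e_1e_1^T$ to $W'$ just adds $y_1$ to the first coordinate of $\tau(W')$. ∎

Let $P$ be the law of $\tau(W)$ and $Q_0$ the law of $\tau(M)$. Then
$$\mathrm{TV}(W,M)=\mathrm{TV}(P,Q_0).\tag{4}$$
Indeed, applying the same map, possibly randomized, to two laws cannot increase their distance. The map $\tau$ therefore gives "$\ge$". For "$\le$", form the tridiagonal matrix above and conjugate it by an independent Haar orthogonal matrix. By part 1 and orthogonal invariance, this turns $P$ and $Q_0$ back into the laws of $W$ and $M$.

### Step 2. Wishart is a shifted GOE

Write $k_i=d-i+1$ and $\ell_i=n-i$ for $1\le i\le n$, and set $\ell_0=0$. By (3), under $P$ the coordinate $a_i$ has variance $2k_i+2\ell_{i-1}$ and mean $k_i+\ell_{i-1}=d+m_i$, where
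$$m_1=0,\qquad m_i=n-2(i-1)\quad(2\le i\le n).$$
Let $Q_m$ be $Q_0$ with its diagonal shifted to have these means. That is, under $Q_m$ the coordinates are independent, with
$$a_i\sim N(d+m_i,\,2d),\qquad b_i\sim d\,\chi^2_{\ell_i}.$$

**Lemma 2.** $\mathrm{TV}(P,Q_m)\le n/\sqrt d$.

We need two standard one-dimensional estimates. Let $x\sim\chi^2_k$ with $k\ge2$, and let $f_k(t)=(t/2)^{k/2-1}e^{-t/2}/(2\Gamma(k/2))$ be its density. Then
$$\mathbb E\log x\ge\log k-\frac2k,\qquad \mathbb E\log f_k(x)\le-\frac12\log(4\pi ek)+\frac1k.\tag{5}$$
To check these, put $s=k/2\ge1$ and $\psi=\Gamma'/\Gamma$. The two expectations equal $\log2+\psi(s)$ and $(s-1)\psi(s)-s-\log(2\Gamma(s))$. Now insert the bounds
$$\log\Gamma(s)\ge\Big(s-\frac12\Big)\log s-s+\frac12\log2\pi,\qquad \log s-\frac1s\le\psi(s)\le\log s-\frac1{2s}.$$
The first is Stirling's inequality. The second holds because $\psi$ is increasing and concave, with $\psi(s+1)=\psi(s)+1/s$ and $\int_s^{s+1}\psi=\log s$.

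*Proof of Lemma 2.* Let $p$ and $q$ be the densities of $P$ and $Q_m$. Pinsker's inequality says that $\mathrm{TV}(P,Q_m)^2\le\frac12\mathbb E_P\log(p/q)$. So it suffices to show that $\mathbb E_P\log(p/q)\le2n^2/d$.

The map $(x_1,y_1,x_2,\dots,x_n)\mapsto(a_1,b_1,a_2,\dots,a_n)$ in (3) is injective on the positive orthant. Its Jacobian matrix is triangular, with determinant $x_1\cdots x_{n-1}$. Hence, at the point (3),
$$p=\prod_{i=1}^nf_{k_i}(x_i)\prod_{i=1}^{n-1}\frac{f_{\ell_i}(y_i)}{x_i},\qquad q=\prod_{i=1}^n\frac{e^{-(a_i-d-m_i)^2/(4d)}}{\sqrt{4\pi d}}\prod_{i=1}^{n-1}\frac{f_{\ell_i}(x_iy_i/d)}{d}.$$
Dividing, we get the exact identity
$$\log\frac pq=\sum_{i=1}^n\left[\log f_{k_i}(x_i)+\frac12\log(4\pi d)+\frac{(a_i-d-m_i)^2}{4d}\right]+\sum_{i=1}^{n-1}\left[\frac{y_i}2\Big(\frac{x_i}d-1\Big)-\frac{\ell_i}2\log\frac{x_i}d\right].$$

Since $d>n^2$, every $k_i$ is at least $2$, so (5) applies. Recall also that $\mathbb E(a_i-d-m_i)^2=2k_i+2\ell_{i-1}$ and that $x_i$ and $y_i$ are independent. It follows that the first bracket has mean at most $\varepsilon_i+\ell_{i-1}/(2d)$ and the second has mean at most $\ell_i\varepsilon_i$, where
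$$\varepsilon_i=\frac12\Big(\frac{k_i}d-1+\log\frac d{k_i}\Big)+\frac1{k_i}.$$
Using $\log t\le t-1$ and then $(d-k_i)^2\le n^2\le d$, we have
$$\varepsilon_i\le\frac{(d-k_i)^2}{2dk_i}+\frac1{k_i}\le\frac3{2k_i}.$$
Finally, $(\ell_i+1)/k_i=(n-i+1)/(d-i+1)\le n/d$. Therefore
$$\mathbb E_P\log\frac pq\le\sum_{i=1}^n\Big((\ell_i+1)\varepsilon_i+\frac{\ell_{i-1}}{2d}\Big)\le n\Big(\frac{3n}{2d}+\frac n{2d}\Big)=\frac{2n^2}d.\qquad∎$$

### Step 3. The distance between two Gaussians

Under both $Q_m$ and $Q_0$, the vector $(b_i)$ has the same law and is independent of $(a_i)$. So $\mathrm{TV}(Q_m,Q_0)$ is the distance between $N(m,2dI_n)$ and $N(0,2dI_n)$. If $m\neq0$, their densities cross on the hyperplane bisecting the segment from $0$ to $m$. Hence, with $Z$ standard normal,
$$\mathrm{TV}(Q_m,Q_0)=\mathbb P\Big(|Z|\le\frac{|m|}{2\sqrt{2d}}\Big)=\operatorname{Erf}\Big(\frac{|m|}{4\sqrt d}\Big),$$
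and this also holds if $m=0$. Moreover,
$$|m|^2=\sum_{j=1}^{n-1}(n-2j)^2=\frac{n(n-1)(n-2)}3.$$
By (4), the triangle inequality and Lemma 2,
$$\big|\mathrm{TV}(W,M)-\mathrm{TV}(Q_m,Q_0)\big|\le\mathrm{TV}(P,Q_m)\le\frac n{\sqrt d}.$$
This is (1). If $d/n^3\to c\in(0,\infty)$, then $n/\sqrt d\to0$, and the argument of $\operatorname{Erf}$ tends to $1/\sqrt{48c}=1/(4\sqrt3\sqrt c)$. This proves (2). ∎

## 3. Outside the critical window

The theorem also recovers the earlier results on both sides of the window.

**Large $d$.** Since $\operatorname{Erf}(t)\le2t/\sqrt\pi$ for $t\ge 0$, inequality (1) gives, for all $n$ and $d$,
$$\mathrm{TV}(W,M)\le\Big(\frac1{\sqrt{12\pi}}+\frac1{\sqrt n}\Big)\sqrt{\frac{n^3}d}.$$
This is the bound of [6] with an explicit constant. In particular, the distance tends to $0$ when $d/n^3\to\infty$.

**Small $d$.** Suppose $d/n^3\to0$. If $d<n$, then $W$ is singular while $M$ almost surely is not, so the distance is $1$. We may therefore assume $d\ge n\to\infty$. Fix $c>0$ and let $r=\lfloor(d/c)^{1/3}\rfloor$, so that $r\le n$ eventually. The top-left $r\times r$ blocks of $W$ and $M$ are copies of $W(r,d)$ and $M(r,d)$. By (2),
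$$\liminf\mathrm{TV}(W,M)\ge\operatorname{Erf}\big(1/\sqrt{48c}\big).$$
Letting $c\to0$ shows that the distance tends to $1$.
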